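\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title{Sharp minimax rates and adaptation in sparse graphon estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find, up to constants and at every sparsity level, the minimax risk of graphon estimation under the integrated squared loss, both for step functions and for H\"older classes. For graphons with $k$ steps, we close the $\log k$ gap left by Klopp, Tsybakov and Verzelen. For $\alpha$-H\"older graphons, these authors conjectured that the unobserved design forces an error of order $n^{-\alpha}$. We prove this for $1/2\le\alpha<1$ and disprove it for $\alpha<1/2$. In the dense case, the optimal rate equals $n^{-1/2}$ on the whole interval $1/3\le\alpha\le1/2$. One penalized least squares estimator attains all these rates without knowing the sparsity, the number of steps or the smoothness. It satisfies an oracle inequality that holds for every matrix of connection probabilities.
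\end{abstract}

\section{Introduction}

Let $A$ be the adjacency matrix of a random simple graph on $n\ge2$ nodes. In the \emph{network sequence model}, the entries $A_{ij}$, $j<i$, are independent Bernoulli variables with means $(\Theta_0)_{ij}$. The unknown probability matrix $\Theta_0$ is symmetric and vanishes on the diagonal.

\subsection{The sparse graphon model}

A graphon is a symmetric measurable function $W:[0,1]^2\to[0,1]$. Given a graphon $W_0$ and a sparsity level $\rho\in(0,1]$, which may depend on $n$, the \emph{sparse graphon model} sets
\begin{equation}\label{model}
(\Theta_0)_{ij}=\rho W_0(\xi_i,\xi_j),\qquad i\ne j,
\end{equation}
where $\xi_1,\dots,\xi_n$ are unobserved independent uniform variables on $[0,1]$. Conditionally on them, $A$ follows the network sequence model. The target $f_0=\rho W_0$ is identifiable only up to relabeling, so the loss is
\[
\delta^2(f,g)=\inf_\tau\iint\big(f(\tau(x),\tau(y))-g(x,y)\big)^2\,dx\,dy,
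\]
where $\tau$ ranges over the measure-preserving bijections of $[0,1]$. The minimax risk over a class $\mathcal F$ of graphons is
\[
\cR(\mathcal F)=\inf_{\check f}\sup_{W_0\in\mathcal F}\E_{W_0}\big[\delta^2(\check f,\rho W_0)\big].
\]

\subsection{Our results}

The optimal rates for estimating $\Theta_0$ are due to Gao, Lu and Zhou \cite{GLZ} in the dense case, and to Klopp, Tsybakov and Verzelen \cite{KTV} and Gao et al.\ \cite{GLMZ} in the sparse case. Estimating $f_0$ involves a further \emph{agnostic error}, caused by the randomness of the $\xi_i$. We answer three questions left by \cite{KTV}.

First, for graphons with $k$ steps, the upper bound of \cite{KTV} contains the term $\rho\log(k)/n$, whereas the lower bound has only $\rho/n$. The lower bound of McMillan and Smith \cite{MS} does not contain the logarithm either. In matrix estimation, this logarithm is the cost of finding the labels of the nodes, and $\delta$ ignores labels. We show that it is nevertheless necessary (Theorem \ref{thm:step}).

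Second, for $\alpha$-H\"older graphons with $\alpha\le1$, the agnostic error is bounded in \cite{KTV} by $C\rho^2n^{-\alpha}$. The term $n^{-\alpha}$ also appears in \cite{WO,BCS,CDD}, and it is conjectured in \cite[Section 3.3]{KTV} that it cannot be avoided. We find the minimax rate for all $\alpha$ and $\rho$ (Theorem \ref{thm:holder}). The correct term is $\rho^2n^{-(\alpha\vee1/2)}$, so the conjecture holds for $1/2\le\alpha<1$ and fails for $\alpha<1/2$.

Third, the oracle inequalities of \cite{KTV} are stated for a given $k$. To reach the optimal rate, they need either a known bound on $\|\Theta_0\|_\infty$, or balanced blocks and a graph that is not too sparse. Adaptive procedures were proposed in \cite{GLMZ}, by cross-validation and for $\rho\ge1/n$, and in \cite{GK}, with a logarithmic loss. We prove an oracle inequality with no condition on $\Theta_0$, with leading constant arbitrarily close to one, and with a remainder that involves the largest entry of the oracle instead of that of $\Theta_0$ (Theorem \ref{thm:oracle}).

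Like the least squares estimators of \cite{GLZ,KTV}, our estimator is defined by a search over all partitions. We make no claim about polynomial time; see \cite{LG} for evidence of a computational barrier in matrix estimation.

\subsection{Notation}

\begin{itemize}
\item $[k]=\{1,\dots,k\}$, $x_+=x\vee0$, and $\lambda$ is the Lebesgue measure on $[0,1]$.
\item For matrices, $\|\cdot\|_F$, $\|\cdot\|_\infty$ and $\|\cdot\|_{\rm op}$ are the Frobenius, entrywise supremum and operator norms, and $\langle\cdot,\cdot\rangle$ is the Frobenius inner product.
\item $\cK$ is the Kullback--Leibler divergence, and $\P_W$ is the law of $A$ under \eqref{model} with $W_0=W$.
\item $C$ and $c$ are positive constants that may change between occurrences, and $a\asymp b$ means $cb\le a\le Cb$. Constants are absolute, except for H\"older classes, where they may depend on $\alpha$ and $L$.
\end{itemize}

\section{Probability matrix estimation}

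\subsection{Penalized least squares estimator}

Let $\cT[k]$ be the set of matrices with zero diagonal such that $\Theta_{ij}=Q_{z(i)z(j)}$ for $i\ne j$, for some map $z:[n]\to[k]$ and some symmetric $Q\in[0,1]^{k\times k}$. Blocks may have any size. Put $D_k=n\log k+k^2$. For $\gamma\in(0,1/4]$, define
\begin{equation}\label{est}
(\hat k,\widehat\Theta)\in\mathop{\rm argmin}_{2\le k\le n,\ \Theta\in\cT[k]}\Big\{\frac12\|A-\Theta\|_F^2+\frac{128}{\gamma}\|\Theta\|_\infty D_k\Big\}.
\end{equation}
This is a model selection procedure in the sense of \cite{BBM}, in which the largest entry of the candidate replaces the unknown noise variance.

\subsection{Oracle inequality}

\begin{theorem}\label{thm:oracle}
In the network sequence model, for every $\Theta_0$ and every $\gamma\in(0,1/4]$,
\begin{equation}\label{oracle}
\E\|\widehat\Theta-\Theta_0\|_F^2\le\inf_{2\le k\le n,\ \Theta\in\cT[k]}\Big\{(1+C\gamma)\|\Theta-\Theta_0\|_F^2+\frac C\gamma\|\Theta\|_\infty(n\log k+k^2)\Big\}.
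\end{equation}
\end{theorem}

Block averages of $\Theta_0$ do not exceed $\|\Theta_0\|_\infty$. Hence $\widehat\Theta$ satisfies the bounds of Propositions 2.1 and 2.3 of \cite{KTV} for all $k$ at once. The choice $\Theta=0$ shows that it also matches the null estimator up to a constant.

The leading constant in \eqref{oracle} cannot be exactly one. Indeed, suppose that an estimator $T$ achieves this. Taking $\Theta=0$ gives $\E\|T\|_F^2\le2\E\langle T,\Theta_0\rangle$. Let all off-diagonal entries of $\Theta_0$ equal $t$, and let $t\to0$. If $j$ is the least number of edges of a graph on which $T\ne0$, the left side has order $t^j$ and the right side is $O(t^{j+1})$. So $T\equiv0$, which violates the inequality at $t=1$ for large $n$.

\section{Graphon estimation problem}

\subsection{From matrices to graphons}

For an $n\times n$ matrix $\Theta$, let $\tilde f_\Theta(x,y)=\Theta_{\lceil nx\rceil,\lceil ny\rceil}$. Our graphon estimator is $\hat f=\tilde f_{\widehat\Theta}$, with $\gamma=1/4$ in \eqref{est}. It depends on $A$ alone. By the triangle inequality,
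\begin{equation}\label{decomp}
\E\,\delta^2(\hat f,f_0)\le\frac2{n^2}\E\|\widehat\Theta-\Theta_0\|_F^2+2\,\E\,\delta^2(\tilde f_{\Theta_0},f_0).
\end{equation}
The last expectation is the agnostic error. It is at most $\rho^2$, so \eqref{oracle} with $\Theta=0$ gives, for every $W_0$,
\begin{equation}\label{trivial}
\E\,\delta^2(\hat f,f_0)\le C\rho^2.
\end{equation}

\subsection{Step function graphons}

Let $\cW[k]$ be the class of graphons of the form $W(x,y)=Q_{\varphi(x)\varphi(y)}$ with $\varphi:[0,1]\to[k]$. For $2\le k\le n$, Propositions 3.2 and 3.4 of \cite{KTV} state that
\begin{gather}
\sup_{W_0\in\cW[k]}\E\,\delta^2(\tilde f_{\Theta_0},f_0)\le C\rho^2\sqrt{k/n},\label{K1}\\
\cR(\cW[k])\ge c\min\Big\{\rho\Big(\frac{k^2}{n^2}+\frac1n\Big)+\rho^2\sqrt{\frac{k-1}n},\ \rho^2\Big\}.\label{K2}
\end{gather}

\begin{theorem}\label{thm:step}
For all $2\le k\le n$ and $0<\rho\le1$,
\[
\cR(\cW[k])\asymp\min\Big\{\rho\Big(\frac{k^2}{n^2}+\frac{\log k}n\Big)+\rho^2\sqrt{\frac kn},\ \rho^2\Big\},
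\]
and $\hat f$ attains this rate.
\end{theorem}

In particular, $W_0$ can be estimated consistently over $\cW[k]$, in the sense that $\cR(\cW[k])=o(\rho^2)$, if and only if $\rho n/(\log k+k^2/n)\to\infty$.

The new lower bound comes from a family that also serves for smooth graphons. Fix a measurable function $\phi:[0,1]\to[-1,1]$ with
\begin{equation}\label{phi}
\int\phi=0,\qquad\int\phi^2\ge3/4.
\end{equation}
For an integer $m$ and $x\in[0,1)$, put $a(x)=\lfloor mx\rfloor+1$ and $s(x)=\phi(mx-\lfloor mx\rfloor)$; extend both to $x=1$ by their left limits. Let $\mathcal B_m$ be the set of symmetric $m\times m$ matrices with entries $\pm1$ and unit diagonal. For $B\in\mathcal B_m$ and $\epsilon\in(0,1]$, define
\[
w_B(x,y)=B_{a(x)a(y)}\,s(x)s(y),\qquad W_B=\frac{1+\epsilon w_B}2.
\]
The value assigned to $s(1)$ plays no role in the next statement.

\begin{proposition}\label{prop:fano}
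There are absolute constants $m_0$ and $c_0>0$ such that, if $m\ge m_0$ and
\begin{equation}\label{eps}
\rho\epsilon^2\le c_0\max\Big\{\frac{m^2}{n^2},\frac{\log m}n\Big\},
\end{equation}
then $\cR(\{W_B:B\in\mathcal B_m\})\ge\rho^2\epsilon^2/64$.
\end{proposition}

The packing part of the proof adapts the Birkhoff--von Neumann argument of \cite{KTV,MS}. The gain comes from the divergence bound. Conditioning on the $\xi_i$, as in \cite{KTV}, gives only the first term in \eqref{eps}. We instead average over the $\xi_i$ and compare with an Erd\H os--R\'enyi graph by the second moment method. Banks et al.\ \cite{BMNN}, building on \cite{AN}, used this method to obtain a $\log k$ detection threshold for fixed $k$ and bounded degree. Here the bound must be uniform in $m$, $n$ and $\rho$.

\subsection{Smooth graphons}

For $\alpha,L>0$, let $\ell$ be the largest integer strictly less than $\alpha$. The class $\Sigma(\alpha,L)$ consists of the $\ell$ times differentiable graphons whose partial derivatives $g$ of order $\ell$ satisfy
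\[
|g(x,y)-g(x',y')|\le L\big(|x-x'|^{\alpha-\ell}+|y-y'|^{\alpha-\ell}\big).
\]
As in \cite{KTV}, the upper bounds use only the standard consequence
\begin{equation}\label{lip}
|W(x,y)-W(x',y')|\le M\big(|x-x'|^\beta+|y-y'|^\beta\big),\qquad\beta=\alpha\wedge1,\quad M=M(\alpha,L).
\end{equation}
Under \eqref{lip}, Proposition 3.5 of \cite{KTV} gives
\begin{equation}\label{K3}
\E\,\delta^2(\tilde f_{\Theta_0},f_0)\le C\rho^2n^{-\beta}.
\end{equation}

\begin{theorem}\label{thm:holder}
For all $\alpha,L>0$, $n\ge2$ and $0<\rho\le1$,
\begin{equation}\label{rate}
\cR(\Sigma(\alpha,L))\asymp\rho^2\min\Big\{(\rho n^2)^{-\frac\alpha{1+\alpha}}+\frac{\log(2+\rho n)}{\rho n}+n^{-(\alpha\vee\frac12)},\ 1\Big\},
\end{equation}
and $\hat f$ attains this rate.
\end{theorem}

For dense graphs ($\rho=1$), there are four regimes:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|cccc}
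 & $\alpha\le\frac13$ & $\frac13\le\alpha\le\frac12$ & $\frac12\le\alpha<1$ & $\alpha\ge1$\\\hline
upper bound of \cite{KTV} & $n^{-\alpha}$ & $n^{-\alpha}$ & $n^{-\alpha}$ & $\log(n)/n$\\
minimax rate & $n^{-2\alpha/(1+\alpha)}$ & $n^{-1/2}$ & $n^{-\alpha}$ & $\log(n)/n$
\end{tabular}
\end{center}
Graphon estimation is therefore harder than matrix estimation, whose rate is $n^{-2\alpha/(1+\alpha)}+\log(n)/n$ by \cite{GLZ}, exactly when $1/3<\alpha<1$. The last term of the sum in \eqref{rate} is explained by the next two results.

\begin{proposition}\label{prop:agn}
If $0<\alpha\le1/2$ and $W_0\in\Sigma(\alpha,L)$, then
\[
\E\,\delta^2(\tilde f_{\Theta_0},f_0)\le C\rho^2\times\begin{cases}n^{-2\alpha},&\alpha<1/4,\\ n^{-1/2}\log n,&\alpha=1/4,\\ n^{-1/2},&1/4<\alpha\le1/2.\end{cases}
\]
\end{proposition}

\begin{proposition}\label{prop:weier}
If $0<\alpha<1$, then $\cR(\Sigma(\alpha,L))\ge c\rho^2n^{-(\alpha\vee1/2)}$.
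\end{proposition}

The bound \eqref{K3} is obtained by sorting the $\xi_i$. This is the best matching for the cost $|x-x'|^{2\alpha}$ when that cost is convex. When $\alpha<1/2$ it is concave, and it is cheaper to move a small amount of mass a long way. Proposition \ref{prop:agn} exploits this through the classical dyadic coupling; see \cite{FG}. For Proposition \ref{prop:weier}, we use a Weierstrass type kernel, in the spirit of Assouad's snowflake embeddings \cite{As}. Its separated eigenvalues prevent any relabeling from doing better than optimal transport.

\section{Proofs}

We use that $\delta$ is a pseudometric and that, by \cite[Theorem 8.13]{Lov},
\begin{equation}\label{coupling}
\delta^2(f,g)=\inf_\pi\E\big[(f(X,Y)-g(X',Y'))^2\big].
\end{equation}
Here $\pi$ ranges over the couplings of $\lambda$ with itself, and $(X,X')$, $(Y,Y')$ are independent with law $\pi$. If $f$ and $g$ depend on their arguments through maps $\varphi$ and $\varphi'$, one may equivalently couple the images of $\lambda$ under $\varphi$ and $\varphi'$, because every such coupling lifts.

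\subsection{Proof of Theorem \ref{thm:oracle}}

We identify symmetric matrices with zero diagonal with vectors indexed by the $N=n(n-1)/2$ pairs $e$ of nodes. In this subsection, $|\cdot|$ and $\langle\cdot,\cdot\rangle$ are the Euclidean norm and inner product of such vectors, so that $|\cdot|^2=\|\cdot\|_F^2/2$. Write $p$ for $\Theta_0$, $\hat\theta$ for $\widehat\Theta$, and $E=A-p$. Minima and positive parts are taken coordinatewise. For $r>0$, put $t_r=\gamma/(16r)$.

\begin{lemma}\label{lem:mgf}
Let $u,v$ be real numbers with $|v|\le r\wedge|u|$ and $|u|\ge p_e-r$. Then
\[
\E\exp\big\{t_r(2E_ev-\gamma u^2)\big\}\le\exp(-t_r\gamma u^2/2).
\]
\end{lemma}

\begin{proof}
We first check that $p_ev^2\le2ru^2$. This is clear if $p_e\le2r$. Otherwise $|u|\ge(p_e/2)\vee r$, so $2ru^2\ge p_er^2\ge p_ev^2$. Since $|2t_rE_ev|\le1$ and $e^x\le1+x+x^2$ on $[-1,1]$,
\[
\E e^{2t_rE_ev}\le\exp(4t_r^2p_ev^2)\le\exp(8t_r^2ru^2)=\exp(t_r\gamma u^2/2).\qedhere
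\]
\end{proof}

\begin{lemma}\label{lem:sup}
Let
\[
Z_{r,k}=\max_{\theta\in\cT[k],\ \|\theta\|_\infty\le r}\big\{2\langle E,\theta-p\wedge r\rangle-\gamma|\theta-p|^2\big\}.
\]
Then $\E\exp(t_rZ_{r,k})\le\exp(3D_k)$.
\end{lemma}

\begin{proof}
Fix $z:[n]\to[k]$. It splits the pairs into at most $k^2$ nonempty blocks $S$. The maximum over the $\theta$ with this labeling is at most $\sum_S\max_{0\le q\le r}F_S(q)$, where
\[
F_S(q)=\sum_{e\in S}\big\{2E_e(q-p_e\wedge r)-\gamma(q-p_e)^2\big\}.
\]
Put $h_0=(t_r\gamma|S|)^{-1/2}$, and let $\bar p$ be the average of $p$ over $S$. For $q\in[0,r]$, Lemma \ref{lem:mgf} applies with $v=q-p_e\wedge r$ and $u=q-p_e$. As $\sum_{e\in S}(q-p_e)^2\ge|S|(q-\bar p)^2$, it gives
\[
\E e^{t_rF_S(q)}\le\exp\big\{-(q-\bar p)^2/(2h_0^2)\big\}.
\]
Divide $[0,r]$ into $\lceil r/h_0\rceil$ intervals of equal length $h\le h_0$. The function $F_S$ is quadratic with leading coefficient $-\gamma|S|$, and it is maximal on $[0,r]$ at an endpoint or at a critical point. So its maximum exceeds its maximum over the grid by at most $\gamma|S|h^2/4\le1/(4t_r)$. Either the grid has two points, or $h\ge h_0/2$. In both cases, summing over the grid yields
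\[
\E\exp\Big\{t_r\max_{0\le q\le r}F_S(q)\Big\}\le e^{1/4}(1+2\sqrt{2\pi})\le e^3.
\]
The blocks are independent, and there are $k^n$ labelings. Hence $\E e^{t_rZ_{r,k}}\le k^ne^{3k^2}$.
\end{proof}

Now fix $k^*\ge2$ and $\theta^*\in\cT[k^*]$. Put
\[
r^*=\|\theta^*\|_\infty,\qquad b=|\theta^*-p|^2,\qquad\cL=|\hat\theta-p|^2,\qquad\omega=\gamma^2b+nr^*.
\]
By continuity of the right side of \eqref{oracle} in $\Theta$, we may assume that $r^*>0$.

\medskip\noindent\emph{Case $\omega\ge1$.}
Let $\cG=\{2^jr^*/n^2:j\ge0\}\cap(0,2]$, and let $\hat r$ be the least element of $\cG$ with $\hat r\ge\|\hat\theta\|_\infty$. Then $\hat r\le2\|\hat\theta\|_\infty+r^*/n^2$. The elements of $\cG$ sum to at most $4$, and at most $2n$ of them are $\le r^*$. For $r\in\cG$, define
\[
Y_r=2\langle E,p\wedge r-p\wedge r^*\rangle-\gamma\big|(p-r\wedge r^*)_+\big|^2.
\]
Lemma \ref{lem:mgf}, with $r\vee r^*$ in place of $r$, gives $\E\exp(t_{r\vee r^*}Y_r)\le1$. Using $x_+\le e^{tx}/t$ and Lemma \ref{lem:sup}, we obtain
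\begin{gather}
\sum_{r\in\cG}\E(Y_r)_+\le\frac{16}\gamma(4+2nr^*),\label{sumY}\\
\sum_{r\in\cG}\sum_{k\ge2}\E\Big(Z_{r,k}-\frac{64rD_k}\gamma\Big)_+\le\sum_{r\in\cG}\frac{16r}\gamma\sum_{k\ge2}e^{-D_k}\le\frac{64}\gamma.\label{sumZ}
\end{gather}
By \eqref{est},
\[
\cL\le b+2\langle E,\hat\theta-\theta^*\rangle+\frac{128}\gamma\big(r^*D_{k^*}-\|\hat\theta\|_\infty D_{\hat k}\big).
\]
Write $\hat\theta-\theta^*=(\hat\theta-p\wedge\hat r)+(p\wedge\hat r-p\wedge r^*)+(p\wedge r^*-\theta^*)$. Since $\hat\theta\le\hat r$ and $\theta^*\le r^*$, we have $|(p-\hat r\wedge r^*)_+|^2\le\cL\vee b$. Therefore
\[
2\langle E,\hat\theta-\theta^*\rangle\le Z_{\hat r,\hat k}+Y_{\hat r}+\gamma(2\cL+b)+2\langle E,p\wedge r^*-\theta^*\rangle,
\]
and the last term is centered. Also $64\hat rD_{\hat k}\le128\|\hat\theta\|_\infty D_{\hat k}+128r^*$, because $D_k\le2n^2$. With \eqref{sumY} and \eqref{sumZ}, this gives
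\[
(1-2\gamma)\E\cL\le(1+\gamma)b+\frac C\gamma r^*D_{k^*}+\frac{128}\gamma.
\]
As $\omega\ge1$, we have $1/\gamma\le\gamma b+nr^*/\gamma$, and the required bound follows.

\medskip\noindent\emph{Case $\omega<1$.}
Let $H=\sum_eA_e$ be the number of edges. If $\hat\theta\ne0$, comparison with $\theta=0$ in \eqref{est} gives
\[
2H\|\hat\theta\|_\infty\ge2\langle A,\hat\theta\rangle\ge\frac{128}\gamma\|\hat\theta\|_\infty D_2,
\]
so that $H\ge x:=44n/\gamma$. On the other hand, $\E H\le Nr^*+\sqrt{Nb}\le2n\sqrt\omega/\gamma$. The Chernoff bound gives
\[
\P(\hat\theta\ne0)\le(e\,\E H/x)^x\le(\sqrt\omega/8)^x\le\omega/N.
\]
Since $\cL\le N$ always, and $|\theta^*|^2\le N(r^*)^2\le nr^*/2$,
\[
\E\cL\le|p|^2+\omega\le(1+\gamma)b+\frac{nr^*}\gamma+\omega\le(1+2\gamma)b+\frac{2nr^*}\gamma.
\]
This completes the proof. \qed

\subsection{Proof of Proposition \ref{prop:fano}}

Let $\P_0$ be the law of the Erd\H os--R\'enyi graph with edge probability $\rho/2$. We take $c_0=10^{-6}$, and $m_0\ge e^8$ large enough for the following two lemmas, which are proved below.

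\begin{lemma}\label{lem:pack}
For $m\ge m_0$, there is a set $\cC\subset\mathcal B_m$ with $\log|\cC|\ge m^2/300$ such that $\|B\|_{\rm op}\le2m^{3/4}$ for all $B\in\cC$, and $\delta^2(w_B,w_{B'})\ge1/2$ for all distinct $B,B'\in\cC$.
\end{lemma}

\begin{lemma}\label{lem:KL}
If $m\ge m_0$, $B\in\cC$ and \eqref{eps} holds, then $\cK(\P_{W_B},\P_0)\le128c_0m^2$.
\end{lemma}

Let $B$ be uniform on $\cC$. By Fano's inequality \cite[Chapter 2]{Tsy}, any estimator of $B$ errs with probability at least
\[
1-\frac{128c_0m^2+\log2}{m^2/300}\ge\frac12.
\]
Distinct hypotheses satisfy $\delta^2(\rho W_B,\rho W_{B'})\ge\rho^2\epsilon^2/8$. Thus, whenever the hypothesis nearest to an estimator $\check f$ is not the true one, the loss of $\check f$ is at least $\rho^2\epsilon^2/32$. The proposition follows. \qed

\begin{proof}[Proof of Lemma \ref{lem:pack}]
Let $B'$ be uniform on $\mathcal B_m$. Counting closed walks of length four gives $\E\operatorname{tr}(B'-I)^4\le2m^3$. By Markov's inequality, at least half of the matrices in $\mathcal B_m$ have operator norm at most $1+\sqrt2m^{3/4}\le2m^{3/4}$.

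Call $B$ and $B'$ \emph{close} if $\langle P^\top BQ,B'\rangle>m^2/4$ for some signed permutation matrices $P,Q$. This relation is symmetric and reflexive. For a fixed matrix $G$ with entries $\pm1$,
\[
\langle G,B'\rangle\le m+\sum_{a<b}(G_{ab}+G_{ba})B'_{ab}.
\]
By Hoeffding's inequality, the sum exceeds $m^2/8$ with probability at most $e^{-m^2/256}$. So the proportion of matrices close to a given $B$ is at most $(2^mm!)^2e^{-m^2/256}$. Let $\cC$ be a maximal set of matrices of norm at most $2m^{3/4}$, no two of which are close. By maximality,
\[
|\cC|\ge\tfrac12(2^mm!)^{-2}e^{m^2/256}\ge e^{m^2/300}.
\]

Take distinct $B,B'\in\cC$ and a coupling as in \eqref{coupling}. Define
\[
\Gamma_{ac}=\E\big[s(X)s(X')\mathbf 1\{a(X)=a,\ a(X')=c\}\big],\qquad\Omega_{ac}=m\,\P\big(a(X)=a,\ a(X')=c\big).
\]
The matrix $\Omega$ is doubly stochastic, and $|m\Gamma_{ac}|\le\Omega_{ac}$. Write $\Omega$ as a convex combination of permutation matrices, and multiply each of them entrywise by $m\Gamma_{ac}/\Omega_{ac}\in[-1,1]$, with $0/0=0$. Each resulting matrix is an average of signed permutation matrices, hence so is $m\Gamma$. By bilinearity,
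\[
\E\big[w_B(X,Y)w_{B'}(X',Y')\big]=\langle\Gamma^\top B\Gamma,B'\rangle\le\frac14.
\]
Finally, $\iint w_B^2=\iint w_{B'}^2=(\int\phi^2)^2\ge9/16$. Therefore $\delta^2(w_B,w_{B'})\ge2(9/16-1/4)\ge1/2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:KL}]
Put $q=\rho/2$ and $t=\epsilon^2q/(1-q)\le\rho\epsilon^2$. The likelihood ratio of $\P_{W_B}$ with respect to $\P_0$ is
\[
\Lambda=\E_\xi\prod_{i<j}\Big(1+\epsilon w_B(\xi_i,\xi_j)\frac{A_{ij}-q}{1-q}\Big).
\]
Jensen's inequality gives $\cK(\P_{W_B},\P_0)\le\log\E_0\Lambda^2$. If $\xi'$ is an independent copy of $\xi$, then
\begin{align}
\E_0\Lambda^2&=\E\prod_{i<j}\big(1+t\,w_B(\xi_i,\xi_j)w_B(\xi_i',\xi_j')\big)\nonumber\\
&\le\E\exp\Big(t\sum_{i<j}\sigma_i\sigma_jB_{a_ia_j}B_{a_i'a_j'}\Big),\label{second}
\end{align}
where $a_i=a(\xi_i)$, $a_i'=a(\xi_i')$ and $\sigma_i=s(\xi_i)s(\xi_i')$. The exponent is at most $tn^2/2$, which settles the case $t\le c_0m^2/n^2$. From now on, assume that $t\le c_0\log(m)/n$.

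\medskip\noindent\emph{Reduction to a finite alphabet.}
The $\sigma_i$ are i.i.d., centered, bounded by one, and independent of the labels $a_i,a_i'$. Given $(\xi,\xi')$, draw independent signs $\eta_i$ with means $\sigma_i$. By Jensen's inequality, replacing $\sigma_i$ by $\eta_i$ can only increase \eqref{second}. The variables $z_i=(\eta_i,a_i,a_i')$ are i.i.d.\ with the uniform law $\nu$ on $\{-1,1\}\times[m]^2$. Define
\[
h\big((\eta,a,a'),(\tilde\eta,b,b')\big)=\eta\tilde\eta B_{ab}B_{a'b'}.
\]
As an integral operator on $L^2(\nu)$, this kernel annihilates constants and has norm $\|B\|_{\rm op}^2/m^2\le4m^{-1/2}$. Let $\hat\nu$ be the empirical law of the $z_i$, and let $g=d\hat\nu/d\nu-1$. Since $h(z,z)=1$,
\begin{equation}\label{quad}
\sum_{i<j}h(z_i,z_j)\le\frac{n^2}2\langle g,hg\rangle_\nu.
\end{equation}

\medskip\noindent\emph{An entropy inequality.}
We claim that
\begin{equation}\label{entropy}
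\langle g,hg\rangle_\nu\le\frac{64}{\log m}\cK(\hat\nu,\nu).
\end{equation}
We have $\cK(\hat\nu,\nu)=\int\Phi(g)\,d\nu$, where $\Phi(x)=(1+x)\log(1+x)-x\ge0$. Put $T=m^{1/4}\ge e^2$. For $-1\le x\le T$, we have $\Phi(x)\ge x^2/(4T)$, because $\Phi''(x)=1/(1+x)$. For $x>T$, we have $\Phi(x)\ge x\log(T)/2$. Thus $g_1=g\mathbf 1\{g\le T\}$ and $g_2=g-g_1$ satisfy
\[
\|g_1\|_{L^2(\nu)}^2\le4m^{1/4}\cK(\hat\nu,\nu),\qquad\|g_2\|_{L^1(\nu)}\le\frac8{\log m}\cK(\hat\nu,\nu).
\]
Moreover, $|h|\le1$ and $\|g+g_1\|_{L^1(\nu)}\le4$. Hence
\[
\langle g,hg\rangle_\nu=\langle g_1,hg_1\rangle_\nu+\langle g_2,h(g+g_1)\rangle_\nu\le\Big(\frac{16}{m^{1/4}}+\frac{32}{\log m}\Big)\cK(\hat\nu,\nu).
\]
This proves \eqref{entropy}, since $m^{1/4}\ge\log(m)/2$.

\medskip\noindent\emph{Conclusion.}
Agrawal \cite{Ag} proved that the empirical law $\hat\nu$ of $n$ independent draws from a law $\nu$ on $K$ points satisfies
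\[
\E\exp\{xn\cK(\hat\nu,\nu)\}\le(1-x)^{-(K-1)},\qquad0\le x<1.
\]
Apply this with $K=2m^2$ and $x=32tn/\log m\le32c_0\le1/2$. By \eqref{second}--\eqref{entropy}, $\log\E_0\Lambda^2\le2xK\le128c_0m^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:step}}

If $W_0\in\cW[k]$, then $\Theta_0\in\cT[k]$ and $\|\Theta_0\|_\infty\le\rho$. Apply \eqref{oracle} conditionally on the $\xi_i$, with $\Theta=\Theta_0$. The upper bound then follows from \eqref{decomp}, \eqref{trivial} and \eqref{K1}.

For $k<2m_0$, the lower bound follows from \eqref{K2}. For $k\ge2m_0$, take $m=\lfloor k/2\rfloor$, and let $\phi$ equal $1$ on $[0,1/2)$ and $-1$ on $[1/2,1]$. Then $W_B\in\cW[k]$. Proposition \ref{prop:fano}, with the largest $\epsilon\le1$ allowed by \eqref{eps}, gives
\[
\cR(\cW[k])\ge c\min\Big\{\rho\Big(\frac{k^2}{n^2}+\frac{\log k}n\Big),\ \rho^2\Big\}.
\]
The remaining term $\rho^2\sqrt{k/n}$ is provided by \eqref{K2}. \qed

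\subsection{Proof of Proposition \ref{prop:agn}}

Let $\mu_n$ be the empirical law of the $\xi_i$. The kernel $(x,y)\mapsto\rho W_0(\xi_{\lceil nx\rceil},\xi_{\lceil ny\rceil})$ differs from $\tilde f_{\Theta_0}$ only on a set of measure $1/n$. By \eqref{lip} and \eqref{coupling}, every coupling $\pi$ of $\lambda$ and $\mu_n$ therefore satisfies
\begin{equation}\label{transport}
\delta^2(\tilde f_{\Theta_0},f_0)\le\frac{2\rho^2}n+8M^2\rho^2\int|x-x'|^{2\alpha}\,d\pi(x,x').
\end{equation}
Let $J=\lceil\log_2n\rceil$. We build $\pi$ in stages $j=J,J-1,\dots,0$. At stage $j$, inside each dyadic interval $I$ of length $2^{-j}$, we match as much as possible of the mass of $\lambda$ and $\mu_n$ that is still unmatched. All earlier matches lie within subintervals, so the mass left after stage $j$ is
\[
\Delta_j=\frac12\sum_{I:\ \lambda(I)=2^{-j}}|\mu_n(I)-\lambda(I)|.
\]
We have $\Delta_0=0$, and $\E\Delta_j\le\sqrt{2^j/n}$ since $\operatorname{Var}\mu_n(I)\le2^{-j}/n$. Stage $j-1$ moves a mass of at most $\Delta_j$ over a distance of at most $2^{-(j-1)}$. Consequently,
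\[
\E\int|x-x'|^{2\alpha}\,d\pi\le2^{-2\alpha J}+\frac2{\sqrt n}\sum_{j=1}^J2^{j(1/2-2\alpha)}.
\]
Summing the geometric series and using \eqref{transport} gives the three bounds. \qed

\subsection{Proof of Proposition \ref{prop:weier}}

For $\alpha<1/2$, we have $\Sigma(1/2,L)\subset\Sigma(\alpha,L)$. So we may assume that $1/2\le\alpha<1$.

\medskip\noindent\emph{The two hypotheses.}
For $j\ge0$, put $\vartheta_j=0$ if $j$ is even and $\vartheta_j=\pi/4$ if $j$ is odd. Define
\[
u_j(x)=\sqrt2\cos(2\pi2^jx+\vartheta_j),\qquad V(x,y)=\sum_{j\ge0}2^{-j\alpha}u_j(x)u_j(y).
\]
The kernel $V$ is bounded. Since $0<\alpha<1$,
\[
|V(x,y)-V(x',y)|\le C\sum_{j\ge0}2^{-j\alpha}\min\{1,2^j|x-x'|\}\le C|x-x'|^\alpha.
\]
Let $g(x)=\cos(2\pi\cdot44x)$. For $0\le t\le1/2$, let $\nu_t$ be the law with density $1+tg$ on $[0,1]$. Its quantile function $G_t$ is $2$-Lipschitz. Hence, for a small $c_1=c_1(\alpha,L)>0$, the functions
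\[
U_t(x,y)=\tfrac12+c_1V(G_t(x),G_t(y))
\]
belong to $\Sigma(\alpha,L)$. We shall prove that
\begin{equation}\label{sep}
\delta^2(U_0,U_t)\ge ct^{2\alpha}.
\end{equation}
This implies the proposition. Indeed, $\P_{U_t}$ is obtained from $n$ independent draws from $\nu_t$ by a mechanism that does not depend on $t$. Therefore
\[
\cK(\P_{U_t},\P_{U_0})\le n\cK(\nu_t,\lambda)\le nt^2\int g^2=nt^2/2.
\]
With $t=1/(2\sqrt n)$, the two-point method \cite[Theorem 2.2]{Tsy} gives the lower bound $c\rho^2n^{-\alpha}$.

\medskip\noindent\emph{Comparison of eigenfunctions.}
Let $(X,X')$ be any coupling of $\lambda$ and $\nu_t$, let $(Y,Y')$ be an independent copy, and put
\[
R=\E\big(V(X,Y)-V(X',Y')\big)^2.
\]
By \eqref{coupling}, it suffices to show that $R\ge ct^{2\alpha}$. The integer $44$, which is $101100$ in base two, is not of the form $2^j+2^l$ or $2^j-2^l$. Hence $\int u_ju_lg=0$ for all $j,l$. It follows that $e_j=u_j(X)$ and $e_j'=u_j(X')$ form two orthonormal systems in the $L^2$ space of the coupling. The quantity $R$ is the squared Hilbert--Schmidt norm of $T-T'$, where
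\[
T=\sum_j2^{-j\alpha}e_j\otimes e_j,\qquad T'=\sum_j2^{-j\alpha}e_j'\otimes e_j'.
\]
We use the eigenvalue gaps as in Davis and Kahan \cite{DK}. On the orthogonal complement of $e_j'$, the spectrum of $T'$ is at distance at least $(1-2^{-\alpha})2^{-j\alpha}$ from $2^{-j\alpha}$. Thus
\[
R\ge\sum_j\|(T-T')e_j\|^2=\sum_j\|2^{-j\alpha}e_j-T'e_j\|^2\ge(1-2^{-\alpha})^2\sum_j2^{-2j\alpha}\big(1-\langle e_j,e_j'\rangle^2\big).
\]
Since $|e_j|$ and $|e_j'|$ are at most $\sqrt2$,
\[
\E\big(e_j^2-(e_j')^2\big)^2\le8\min_\pm\|e_j\pm e_j'\|^2=16\big(1-|\langle e_j,e_j'\rangle|\big)\le16\big(1-\langle e_j,e_j'\rangle^2\big).
\]
We conclude that
\begin{equation}\label{squares}
R\ge c\,\E\sum_j2^{-2j\alpha}\big(u_j^2(X)-u_j^2(X')\big)^2.
\end{equation}

\medskip\noindent\emph{From eigenfunctions to transport.}
By the choice of the phases, for $l\ge0$,
\[
\cos(2\pi4^{l+1}x)=2\big(u_{2l}^2(x)-1\big)^2-1,\qquad\sin(2\pi4^{l+1}x)=1-u_{2l+1}^2(x).
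\]
So $\exp(2\pi\mathrm i\,4^{l+1}x)$ is a $4$-Lipschitz function of the pair $(u_{2l}^2(x),u_{2l+1}^2(x))$. Let $\Delta\in[0,1/2]$ be the distance from $4(X-X')$ to the nearest integer. Grouping the terms $j=2l$ and $j=2l+1$ in \eqref{squares} gives
\[
R\ge c\,\E\sum_{l\ge0}4^{-2l\alpha}\sin^2(\pi4^l\Delta).
\]
If $\Delta>0$, there is an $l\ge0$ with $1/8<4^l\Delta\le1/2$, and the corresponding term is at least $(2\Delta)^{2\alpha}\sin^2(\pi/8)$. As $2\alpha\ge1$, Jensen's inequality yields
\[
R\ge c\,\E\Delta^{2\alpha}\ge c\,(\E\Delta)^{2\alpha}.
\]
Finally, $g(x)=\cos(22\pi\cdot4x)$, so that $|g(X')-g(X)|\le22\pi\Delta$, while $\E g(X')-\E g(X)=t/2$. Hence $\E\Delta\ge t/(44\pi)$, which proves \eqref{sep}. \qed

\subsection{Proof of Theorem \ref{thm:holder}}

Put $d=\rho n\le n$.

\medskip\noindent\emph{Upper bound.}
If $d\le1$, the right side of \eqref{rate} is at least $\rho^2\log2$, and \eqref{trivial} suffices. Let $d>1$, and put
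\[
k=\Big\lceil\min\big\{(nd)^{1/(2+2\beta)},\ d^{1/(2\beta)}\big\}\Big\rceil\in\{2,\dots,n\}.
\]
Define $\Theta\in\cT[k]$ by $z(i)=\lceil k\xi_i\rceil$ and $Q_{ab}=\rho W_0(a/k,b/k)$. Then $\|\Theta\|_\infty\le\rho$, and $\|\Theta-\Theta_0\|_\infty\le2M\rho k^{-\beta}$ by \eqref{lip}. Applying \eqref{oracle} conditionally on the $\xi_i$, we get
\[
\frac{\E\|\widehat\Theta-\Theta_0\|_F^2}{\rho^2n^2}\le C\Big(k^{-2\beta}+\frac{k^2}{nd}+\frac{\log k}d\Big)\le C\Big((nd)^{-\frac\beta{1+\beta}}+\frac{\log(2+d)}d\Big).
\]
We may replace $\beta$ by $\alpha$ on the right, because $(nd)^{-1/2}\le1/d$ when $\alpha\ge1$. It remains to bound the agnostic error in \eqref{decomp}. By \eqref{K3} and Proposition \ref{prop:agn}, it is at most $C\rho^2$ times
\begin{itemize}
\item $1/n\le1/d$, if $\alpha\ge1$;
\item $n^{-(\alpha\vee1/2)}$, if $1/4<\alpha<1$;
\item $n^{-2\alpha}\log n\le Cn^{-2\alpha/(1+\alpha)}\le C(nd)^{-\alpha/(1+\alpha)}$, if $\alpha\le1/4$.
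\end{itemize}
Together with \eqref{trivial}, this proves the upper bound.

\medskip\noindent\emph{Lower bound.}
Fix an infinitely differentiable $\phi$ with compact support in $(0,1)$ and values in $[-1,1]$ that satisfies \eqref{phi}. Then $w_B$ is smooth, and its partial derivatives of order $j$ are bounded by $C_jm^j$. Interpolating between orders $\ell$ and $\ell+1$ shows that $W_B\in\Sigma(\alpha,L)$ whenever $\epsilon\le c\,m^{-\alpha}$. By Proposition \ref{prop:fano}, for every $m\ge m_0$,
\[
\cR(\Sigma(\alpha,L))\ge c\rho^2\min\Big\{m^{-2\alpha},\ \frac{m^2}{nd}+\frac{\log m}d\Big\}.
\]
The choice $m=m_0\vee\lceil(nd)^{1/(2+2\alpha)}\rceil$ gives the lower bound $c\rho^2\min\{1,(nd)^{-\alpha/(1+\alpha)}\}$. The choice $m=m_0\vee\lceil(2+d)^{1/(4\alpha)}\rceil$ gives
\[
c\rho^2\min\Big\{(2+d)^{-1/2},\frac{\log(2+d)}d\Big\}\ge c\rho^2\min\Big\{1,\frac{\log(2+d)}d\Big\}.
\]
The term $\rho^2n^{-(\alpha\vee1/2)}$ follows from Proposition \ref{prop:weier} when $\alpha<1$. When $\alpha\ge1$, it follows from the last display, since $n^{-\alpha}\le1\wedge d^{-1}$. The maximum of these three lower bounds has the order stated in \eqref{rate}. \qed

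\begin{thebibliography}{99}
\bibitem{AN} D. Achlioptas and A. Naor. The two possible values of the chromatic number of a random graph. \emph{Ann. of Math.} 162, 2005.
\bibitem{Ag} R. Agrawal. Finite-sample concentration of the multinomial in relative entropy. \emph{IEEE Trans. Inform. Theory} 66, 2020. arXiv:1904.02291.
\bibitem{As} P. Assouad. Plongements lipschitziens dans $\mathbb R^n$. \emph{Bull. Soc. Math. France} 111, 1983.
\bibitem{BMNN} J. Banks, C. Moore, J. Neeman and P. Netrapalli. Information-theoretic thresholds for community detection in sparse networks. \emph{COLT}, 2016.
\bibitem{BBM} A. Barron, L. Birg\'e and P. Massart. Risk bounds for model selection via penalization. \emph{Probab. Theory Related Fields} 113, 1999.
\bibitem{BCS} C. Borgs, J. Chayes and A. Smith. Private graphon estimation for sparse graphs. arXiv:1506.06162.
\bibitem{CDD} H. Chen, J. Ding, T. d'Orsi, Y. Hua, C.-H. Liu and D. Steurer. Private graphon estimation via sum-of-squares. arXiv:2403.12213.
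\bibitem{DK} C. Davis and W. M. Kahan. The rotation of eigenvectors by a perturbation. III. \emph{SIAM J. Numer. Anal.} 7, 1970.
\bibitem{FG} N. Fournier and A. Guillin. On the rate of convergence in Wasserstein distance of the empirical measure. \emph{Probab. Theory Related Fields} 162, 2015.
\bibitem{GLMZ} C. Gao, Y. Lu, Z. Ma and H. H. Zhou. Optimal estimation and completion of matrices with biclustering structures. \emph{J. Mach. Learn. Res.} 17, 2016.
\bibitem{GLZ} C. Gao, Y. Lu and H. H. Zhou. Rate-optimal graphon estimation. \emph{Ann. Statist.} 43, 2015.
\bibitem{GK} S. Gaucher and O. Klopp. Maximum likelihood estimation of sparse networks with missing observations. arXiv:1902.10605.
\bibitem{KTV} O. Klopp, A. B. Tsybakov and N. Verzelen. Oracle inequalities for network models and sparse graphon estimation. \emph{Ann. Statist.} 45, 2017. arXiv:1507.04118.
\bibitem{Lov} L. Lov\'asz. \emph{Large Networks and Graph Limits}. American Mathematical Society, 2012.
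\bibitem{LG} Y. Luo and C. Gao. Computational lower bounds for graphon estimation via low-degree polynomials. \emph{Ann. Statist.} 52, 2024.
\bibitem{MS} A. McMillan and A. Smith. When is nontrivial estimation possible for graphons and stochastic block models? arXiv:1604.01871.
\bibitem{Tsy} A. B. Tsybakov. \emph{Introduction to Nonparametric Estimation}. Springer, 2009.
\bibitem{WO} P. J. Wolfe and S. C. Olhede. Nonparametric graphon estimation. arXiv:1309.5936.
\end{thebibliography}
\end{document}
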